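# A short proof that there are continuum many varieties between representable and coset relation algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andréka, Givant and Németi constructed a nonrepresentable locally functional polygroupoid from every nontrivial abelian group. They deduced that continuum many varieties lie between the representable and the coset relation algebras. We give short, self-contained proofs of both theorems. In suitable coordinates their polygroupoids are defined by one formula. One substitution shows that they violate a law of Lyndon, and explicit equations separate the varieties. The structure theory of measurable relation algebras and Jónsson's splitting theorem are not used.

## 1. Introduction

### Definitions

A *polygroupoid* [5] is a set $M$ with a subset $E$, a map $a\mapsto a^{-1}$, and a product assigning a subset $ab\subseteq M$ to each $a,b\in M$. The operations extend to subsets elementwise, taking unions of products. The axioms are:

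- **(P1)** $(ab)d=a(bd)$.
- **(P2)** $aE=\{a\}=Ea$.
- **(P3)** $d\in ab\iff a\in db^{-1}\iff b\in a^{-1}d$.

An element $a$ is a *loop* if $eae=\{a\}$ for some $e\in E$. The polygroupoid is *locally functional* if $|ab|\le1$ for all loops $a,b$.

A *representation* of $M$ assigns pairwise disjoint nonempty binary relations $\rho(a)$ to the elements of $M$. The composite of $\rho(a)$ and $\rho(b)$ must be $\bigcup_{d\in ab}\rho(d)$, the converse of $\rho(a)$ must be $\rho(a^{-1})$, and $\rho(e)$ must lie in the identity relation for $e\in E$.

The *complex algebra* $\operatorname{Cm}M$ is the Boolean algebra of all subsets of $M$, with product, inverse and the constant $E$. We write $\top$ for the top element.

As in [2], the class $\mathsf{CRA}$ of *coset relation algebras* consists of the algebras embeddable in $\operatorname{Cm}M$ for some locally functional $M$. The class $\mathsf{RRA}$ of *representable relation algebras* consists of those embeddable in the algebra of all subrelations of an equivalence relation. An equivalence relation is a locally functional polygroupoid under $(r,s)(s,t)=\{(r,t)\}$, so $\mathsf{RRA}\subseteq\mathsf{CRA}$.

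The class $\mathsf{CRA}$ is a variety [8, Theorem 3.1]. The appendix proves this background fact directly.

### The theorems

The two main results of [2] are the following.

**Theorem A** ([2, Theorem 4.2]). *For every nontrivial abelian group $F$, each structure built from $F$ in [2, §§3–4] is a nonrepresentable locally functional polygroupoid.*

That construction is recalled in full in §5.

**Theorem B** ([2, Theorem 5.1]). *There are continuum many varieties $\mathsf V$ with $\mathsf{RRA}\subseteq\mathsf V\subseteq\mathsf{CRA}$.*

### Previous proofs

Andréka and Givant [1, §5] found the example for $F=\mathbb Z/2$. The proof of Theorem A in [2] glues five copies of $F^3$ along isomorphisms between their quotients. It obtains the polygroupoid axioms from the theory of group coset frames [1]. It proves nonrepresentability by transferring a "scaffold" to a second, representable polygroupoid, using theorems of [6, 7]. Theorem B then follows from a non-embeddability argument and Jónsson's theorem that finite simple relation algebras are splitting [10].

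I know of no simpler published proof of these theorems. Andréka and Németi [3] reuse the splitting argument for another interval of varieties. Hodkinson [9] extends the construction, using finite vector spaces, to obtain finite nonrepresentable algebras satisfying any prescribed finite set of equations valid in $\mathsf{RRA}$. My comparison with [9] rests on its abstract, and I claim no priority for the general idea of using linear coordinates.

### What is new

The examples, and the five-point configuration that obstructs their representation, come from [1, 2]. The contribution here is the proof, which makes three simplifications.

1. **One group replaces the system of groups.** All groups involved are quotients of $F^5$, and every gluing isomorphism becomes an identity map. The axioms can then be checked directly (§2).
2. **One substitution replaces the representation theory.** Six explicit elements violate Lyndon's law (§3). No scaffold theorem or second polygroupoid is needed.
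3. **Explicit equations replace splitting and non-embeddability.** For each prime $p$ we give a seven-variable equation that holds in $\mathsf{RRA}$ and fails in the algebra built from $\mathbb Z/q$, for $q$ prime, exactly when $q=p$ (§4).

Section 5 is only a change of coordinates. It confirms that our examples include all those of [2], and it is not needed for Theorem B.

## 2. The polygroupoids

Let $F$ be a nontrivial abelian group, finite or infinite. Put $I=\{1,2,3,4,5\}$ and $V=F^I$. For $S\subseteq I$ define the subgroup
$$N_S=\{u\in V: u\text{ is constant on }I\setminus S\}.$$
We write $N_{xy}$ for $N_{\{x,y\}}$, and so on, allowing repeated indices. We need three facts.

- **(N1)** $N_S+N_T=N_{S\cup T}$. Indeed, $N_S$ is generated by the constant functions and the functions supported on $S$.
- **(N2)** $N_S=V$ if $|S|\ge4$.
- **(N3)** If $\{i,j,k\}=\{1,2,3\}$, then $N_{ij4}\cap N_{ij5}=N_{ij}$. Indeed, both sides are defined by $u(5)=u(k)=u(4)$.

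Fix $f\in V\setminus N_{123}$, that is, any $f$ with $f(4)\ne f(5)$. Put $c_{xyz}=f$ if $(x,y,z)$ is an even permutation of $(1,2,3)$, put $c_{xyz}=-f$ if it is an odd one, and put $c_{xyz}=0$ otherwise. Thus $c$ vanishes when an index is repeated, and changes sign when two indices are exchanged.

Let $P=P(F,f)$ be the set of *arrows*
$$[x,u,y]=(x,\;u+N_{xy},\;y)\qquad(x,y\in I,\ u\in V).$$
For $Q\subseteq V$ write $[x,Q,y]=\{[x,u,y]:u\in Q\}$. If $Q$ is a union of cosets of $N_{xy}$, then $[x,u,y]\in[x,Q,y]$ exactly when $u\in Q$. Define
$$[x,u,y]\,[y,v,z]=[x,\;u+v+c_{xyz}+N_{xyz},\;z].\tag{1}$$
This is well defined because $N_{xyz}$ contains $N_{xy}$ and $N_{yz}$. A product of arrows whose endpoints do not match is empty. Finally, put
$$[x,u,y]^{-1}=[y,-u,x],\qquad E=\{[x,0,x]:x\in I\}.$$

**Proposition 1.** *$P$ is a locally functional polygroupoid. Its loops at $x$ form the group $V/N_x\cong F^3$.*

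*Proof.* Axiom (P2) holds because $c_{xxy}=c_{xyy}=0$.

Each membership in (P3) forces the arrows to have the form $a=[x,u,y]$, $b=[y,v,z]$, $d=[x,w,z]$. The three memberships then say, respectively, that $N_{xyz}$ contains
$$w-u-v-c_{xyz},\qquad u+v-w-c_{xzy},\qquad u+v-w-c_{yxz}.$$
The last two elements are both the negative of the first. This proves (P3).

Both sides of (P1) are empty unless $a=[x,u,y]$, $b=[y,v,z]$, $d=[z,w,t]$. In that case (N1) gives
$$
\begin{aligned}
(ab)d&=[x,\;u+v+w+c_{xyz}+c_{xzt}+N_{xyzt},\;t],\\
a(bd)&=[x,\;u+v+w+c_{yzt}+c_{xyt}+N_{xyzt},\;t].
\end{aligned}
$$
So we need
$$c_{yzt}-c_{xzt}+c_{xyt}-c_{xyz}\in N_{xyzt}.$$
If the four indices are distinct, this follows from (N2). If two coincide, the two terms containing both vanish and the other two cancel. The cancellation is immediate for $x=y$, $y=z$ or $z=t$. For $x=z$, $y=t$ or $x=t$, the remaining terms are respectively
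$$c_{yxt}+c_{xyt},\qquad -c_{xzy}-c_{xyz},\qquad c_{yzx}-c_{xyz},$$
and each of these is $0$. This proves (P1).

The loops are the arrows $[x,u,x]$, and (1) gives $[x,u,x][x,v,x]=\{[x,u+v,x]\}$. The group $V/N_x$ is $F^4$ modulo its diagonal, which is isomorphic to $F^3$. ∎

## 3. Nonrepresentability

For variables $A_1,A_2,A_3,B_1,B_2,B_3$ put
$$D_{ij}=A_i^{-1}A_j\cap B_iB_j^{-1}.$$
Binary relations satisfy the following law, which goes back to Lyndon [11] (see also [12]):
$$A_1B_1\cap A_2B_2\cap A_3B_3\ \subseteq\ A_1\,(D_{12}D_{23}\cap D_{13})\,B_3.\tag{L}$$
Indeed, if $(s,t)$ belongs to the left side, choose points $r_i$ with $(s,r_i)\in A_i$ and $(r_i,t)\in B_i$. Then $(r_i,r_j)\in D_{ij}$ for all $i,j$, so $(s,t)$ belongs to the right side.

**Proposition 2.** *The law (L) fails in $\operatorname{Cm}P$. Hence neither $\operatorname{Cm}P$ nor $P$ is representable.*

*Proof.* Take $A_i=\{[4,0,i]\}$ and $B_i=\{[i,0,5]\}$. The function $c$ vanishes on every triple containing $4$ or $5$. Hence the left side of (L) contains $[4,0,5]$, and for $i\neq j$, (N3) gives
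$$D_{ij}=[i,N_{ij4},j]\cap[i,N_{ij5},j]=\{[i,0,j]\}.$$
But $D_{12}D_{23}=[1,f+N_{123},3]$ does not contain $[1,0,3]$, since $f\notin N_{123}$. So the right side of (L) is empty, and $\operatorname{Cm}P\notin\mathsf{RRA}$.

A representation $\rho$ of $P$ would give an injective map $X\mapsto\bigcup_{a\in X}\rho(a)$ from $\operatorname{Cm}P$ to binary relations, preserving intersection, product and inverse. That would force (L) to hold in $\operatorname{Cm}P$. ∎

Since (L) uses neither union nor complement, the proof also shows that $\operatorname{Cm}P$ is not even weakly representable, a fact remarked on in [3, §3].

## 4. Proof of Theorem B

Let $\lambda$ be the term "left side of (L) minus right side of (L)", and let $X$ be a new variable. For each prime $p$ consider the inclusion
$$(X\setminus E)\cap\top\lambda\top\ \subseteq\ \top\,\bigl((X^{-1}X\cup X^p)\setminus E\bigr)\,\top.\tag{$\varepsilon_p$}$$
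Like any inclusion between terms, it can be written as an equation. It holds in $\mathsf{RRA}$, where $\lambda$ is identically empty. The use of $\top Y\top$ to encode an implication is the classical device of Schröder and Tarski.

For each prime $q$, let $\mathfrak C_q=\operatorname{Cm}P(\mathbb Z/q,f)$ with $f=(0,0,0,0,1)$. By Proposition 1, $\mathfrak C_q\in\mathsf{CRA}$.

**Proposition 3.** *For primes $p$ and $q$, the equation $\varepsilon_p$ holds in $\mathfrak C_q$ if and only if $p\ne q$.*

*Proof.* By (1), for any arrow $a$, the set $\top a$ consists of all arrows with the same end as $a$. Likewise $a\top$ consists of all arrows with the same start. Hence $\top Y\top=\top$ for every nonempty $Y$.

By Proposition 2, $\lambda$ takes a nonempty value, and $\lambda$ does not involve $X$. So $\varepsilon_p$ holds in $\mathfrak C_q$ exactly when every $X$ satisfies
$$X^{-1}X\cup X^p\subseteq E\ \Longrightarrow\ X\subseteq E.\tag{2}$$

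The loops at each index form a copy of $(\mathbb Z/q)^3$. If $p=q$, then (2) fails for $X=\{a\}$, where $a$ is any loop outside $E$.

Suppose $p\ne q$. Let $X$ satisfy the hypothesis of (2), and let $a=[x,u,y]\in X$. Then
$$a^{-1}a=[y,N_{xy},y]\subseteq E,$$
so $N_{xy}=N_y$. This forces $x=y$, since otherwise a nonzero function supported at $x$ would lie in $N_{xy}\setminus N_y$. Thus $a$ is a loop. Its order divides both $p$ and $q$, so $a\in E$. ∎

For a set $\Sigma$ of primes, let $\mathsf V_\Sigma$ be the subvariety of $\mathsf{CRA}$ defined by the equations $\varepsilon_p$ with $p\notin\Sigma$. It contains $\mathsf{RRA}$. By Proposition 3,
$$\mathfrak C_q\in\mathsf V_\Sigma\iff q\in\Sigma.$$
So these $2^{\aleph_0}$ varieties are distinct. There cannot be more, as there are only countably many equations. This proves Theorem B. ∎

## 5. The original coordinates, and Theorem A

We recall the construction of [2] in additive notation, renaming its indices $p,q,r,s,t$ as $1,\dots,5$. Let $G=F^3$, and let $L_0,\dots,L_3$ be the images of the maps $F\to G$ given by
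$$g_0(\xi)=(\xi,0,0),\quad g_1(\xi)=(0,\xi,0),\quad g_2(\xi)=(0,0,\xi),\quad g_3(\xi)=(-\xi,-\xi,-\xi).$$
The construction uses the following data.

- An action $\alpha$ of the permutations of $\{L_0,\dots,L_3\}$ on $G$ by automorphisms. The map $\alpha(\pi)$ permutes the $L_i$ as $\pi$ does, and a transposition fixes pointwise the two subgroups it does not move.
- For each $x\in I$, any listing $(H_{xy})_{y\ne x}$ of $L_0,\dots,L_3$. Also $H_{xx}=0$.
- Any element $h\in G\setminus(H_{12}+H_{13})$.

For $x\ne y$, let $\alpha_{xy}=\alpha(\pi)$, where $\pi$ sends $H_{xy}$ to $H_{yx}$, and $H_{xz}$ to $H_{yz}$ for $z\ne x,y$. Let $\alpha_{xx}$ be the identity. Let $\varphi_{xy}:G/H_{xy}\to G/H_{yx}$ be the induced isomorphism, which we also apply to unions of cosets.

When $(x,y,z)$ is a permutation of $(1,2,3)$, put $C_{xyz}=\pm\alpha_{1x}(h)+H_{xy}+H_{xz}$, with the sign of that permutation. Otherwise put $C_{xyz}=H_{xy}+H_{xz}$.

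The structure of [2] has elements $(x,\gamma,y)$ with $\gamma\in G/H_{xy}$. Its identities are the elements $(x,\{0\},x)$, the inverse of $(x,\gamma,y)$ is $(y,\varphi_{xy}(-\gamma),x)$, and its nonempty products are
$$(x,\gamma,y)(y,\eta,z)=\{(x,\kappa,z):\kappa\subseteq\varphi_{yx}(\varphi_{xy}(\gamma)+\eta)+C_{xyz}\}.$$

**Proposition 4.** *For every choice of the data, this structure is isomorphic to $P(F,f)$ for some $f\in V\setminus N_{123}$.*

*Proof.* First, $\alpha(\pi)$ permutes the maps $g_i$ as $\pi$ permutes their images. It suffices to check this for the transposition of $L_i$ and $L_j$. That transposition fixes the other two maps, so it fixes $g_i(\xi)+g_j(\xi)$, because $g_0+g_1+g_2+g_3=0$. Since $L_i\cap L_j=0$, it exchanges $g_i(\xi)$ and $g_j(\xi)$.

For $x\ne y$, let $g_{xy}$ be the map $g_i$ with image $H_{xy}$. Define
$$\theta_x:V\to G,\qquad\theta_x(u)=\sum_{y\ne x}g_{xy}(u(y)).$$
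Since $\sum_i g_i(\xi_i)=(\xi_0-\xi_3,\ \xi_1-\xi_3,\ \xi_2-\xi_3)$, the homomorphism $\theta_x$ is onto and has kernel $N_x$. It maps $N_{xy}$ onto $H_{xy}$. Therefore
$$[x,u,y]\longmapsto(x,\ \theta_x(u+N_{xy}),\ y)\tag{3}$$
is a bijection preserving identities.

For $x\neq y$, the first paragraph gives
$$\alpha_{xy}\theta_x(u)-\theta_y(u)=g_{yx}\bigl(u(y)-u(x)\bigr)\in H_{yx}.\tag{4}$$
Hence $\varphi_{xy}(\theta_x(Q))=\theta_y(Q)$ for every union $Q$ of cosets of $N_{xy}$. This also holds trivially for $x=y$. In particular, (3) preserves inverses.

Choose $f$ with $\theta_1(f)=h$. Since $\theta_x(N_{xyz})=H_{xy}+H_{xz}$, we have $f\notin N_{123}$. By (4), $\alpha_{1x}(h)-\theta_x(f)\in H_{x1}$, so
$$C_{xyz}=\theta_x(c_{xyz}+N_{xyz})\qquad\text{for all }x,y,z.$$
For $\gamma=\theta_x(u+N_{xy})$ and $\eta=\theta_y(v+N_{yz})$, it follows that
$$\varphi_{yx}(\varphi_{xy}(\gamma)+\eta)+C_{xyz}=\theta_x(u+v+c_{xyz}+N_{xyz}).$$
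By (1), the bijection (3) preserves products. ∎

Propositions 1, 2 and 4 prove Theorem A.

## Appendix: $\mathsf{CRA}$ is a variety

The proof in [8] uses the structure theorem of [7]. The following standard model-theoretic argument needs only compactness and Birkhoff's theorem that a class closed under subalgebras, products and homomorphic images is a variety (see [4]).

Closure under subalgebras is immediate. A product of complex algebras is isomorphic to the complex algebra of the disjoint union, which gives closure under products.

Let $M$ be locally functional, let $\mathfrak A\subseteq\operatorname{Cm}M$, and let $\psi:\mathfrak A\to\mathfrak B$ be a surjective homomorphism. The Boolean ideal $J=\psi^{-1}(0)$ determines the kernel of $\psi$, and is closed under $Y\mapsto\top Y$ and $Y\mapsto Y\top$. For each $Z\in\mathfrak A\setminus J$, we find a homomorphism from $\mathfrak A$ to a member of $\mathsf{CRA}$ that vanishes on $J$ but not on $Z$. Together these homomorphisms embed $\mathfrak B$ in a product of members of $\mathsf{CRA}$, as required.

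Regard $M$ as a first-order structure, with its product as a ternary relation and a predicate for each $X\in\mathfrak A$. No finite union of members of $J$ covers $Z$. By compactness, there is an elementary extension $M^*$ in which $Z^*$ is not contained in
$$W=\bigcup_{Y\in J}Y^*.$$
By elementarity, $M^*$ is a locally functional polygroupoid and $X\mapsto X^*$ is a homomorphism from $\mathfrak A$ to $\operatorname{Cm}M^*$.

The closure properties of $J$ give $M^*W\cup WM^*\subseteq W$. By (P3), whenever $d\in ab$, either all or none of $a,b,d$ lie in $W$. By (P2) and (P3), $a^{-1}a$ is nonempty, so $a\in W$ if and only if $a^{-1}\in W$. Thus $M^*$ is the disjoint union of the locally functional polygroupoids $W$ and $K=M^*\setminus W$. The map $X\mapsto X^*\cap K$ into $\operatorname{Cm}K$ is the desired homomorphism. ∎

## References

1. H. Andréka and S. Givant, *Coset relation algebras*, Algebra Universalis 79 (2018). arXiv:1804.00279.
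2. H. Andréka, S. Givant and I. Németi, *Nonrepresentable relation algebras from group systems*, arXiv:1809.05473. Published as *Nonrepresentable relation algebras from groups*, Review of Symbolic Logic (online 2019). Theorem numbers refer to the arXiv version.
3. H. Andréka and I. Németi, *Varieties generated by completions*, arXiv:1810.04569.
4. S. Burris and H. P. Sankappanavar, *A Course in Universal Algebra*, Springer, 1981.
5. S. D. Comer, *A new foundation for the theory of relations*, Notre Dame Journal of Formal Logic 24 (1983).
6. S. Givant, *Relation algebras and groups*, Algebra Universalis 79 (2018). arXiv:1804.00076.
7. S. Givant and H. Andréka, *A representation theorem for measurable relation algebras*, Annals of Pure and Applied Logic 169 (2018). arXiv:1808.03924.
8. S. Givant and H. Andréka, *The variety of coset relation algebras*, Journal of Symbolic Logic 83 (2018). arXiv:1804.03524.
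9. I. Hodkinson, *Non-representable relation algebras from vector spaces*, Australasian Journal of Logic 17(2) (2020). doi:10.26686/ajl.v17i2.6467.
10. B. Jónsson, *Varieties of relation algebras*, Algebra Universalis 15 (1982), 273–298.
11. R. C. Lyndon, *The representation of relational algebras*, Annals of Mathematics 51 (1950), 707–729.
12. R. D. Maddux, *Relation Algebras*, Elsevier, 2006.
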